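\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\urk}{urk}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calW{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{A dichotomy for large spaces of symmetric or alternating matrices with bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an affine space of alternating matrices, or of symmetric matrices in characteristic not $2$, all of rank at most $r$. Suppose that its dimension exceeds that of the $k$-th standard compression space. We prove that either the rank is at most $r-2(k+1)$ on a fixed subspace of codimension $k+1$, or the bound on the rank is explained by a fixed block of columns of rank less than $k$. This holds for every $k$ over infinite fields. Over finite fields it holds for $k=0$ and for $k\leq (r-16)/6$, and the factor $1/6$ cannot be improved. The classification of de Seguins Pazzis \cite{dSP} corresponds to $k\leq 1$. We also settle the case, left open in \cite{dSP}, of symmetric matrices over the field with two elements, with a bound on the dimension that is optimal for affine spaces.
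\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\K$ be a field. We write $\Mats_n(\K)$ and $\Mata_n(\K)$ for the spaces of symmetric and of alternating $n$ by $n$ matrices. Two sets of matrices are \textbf{congruent} when a map $M\mapsto PMP^T$, with $P$ invertible, takes one to the other. The \textbf{upper-rank} $\urk\calS$ of a set $\calS$ is the greatest rank of its elements. We study affine spaces with upper-rank at most $r$, in two parallel situations:
\begin{itemize}
\item In the \textbf{alternating case}, $\K$ is arbitrary and $r$ is even. We put $\rho:=r+1$ and $\nu(x):=x(x-1)/2$.
\item In the \textbf{symmetric case}, $\K$ has characteristic not $2$. We put $\rho:=r$ and $\nu(x):=x(x+1)/2$.
\end{itemize}
The bound on the rank is void unless $n>\rho$, which we assume. Set
$$c:=n-\rho\qquad\text{and}\qquad s:=\lfloor r/2\rfloor.$$
For $0\leq k\leq s$, the \textbf{compression space} $\calW_k$ consists of the matrices of the given kind that have the shape
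\begin{equation}\label{shape}
\begin{bmatrix} ?&?&?\\ ?&?&0\\ ?&0&0\end{bmatrix},
\end{equation}
with diagonal blocks of sizes $k$, $\rho-2k$ and $c+k$. In \cite{dSP} it is called $\operatorname{WA}_{n,k,\rho-2k}(\K)$ or $\operatorname{WS}_{n,k,\rho-2k}(\K)$. Its upper-rank is $r$, and its dimension is
\begin{equation}\label{wk}
\begin{aligned}
w_k=w_k(n)&=\nu(\rho-k)+k(n-\rho+k)=\nu(n)-\nu(n-k)+\nu(\rho-2k)\\
&=\binom{r+1}{2}+\frac{k(3k+2c-2r-1)}{2}.
\end{aligned}
\end{equation}
We regard $w_k(n)$ as a polynomial in $k$ and $n$. It is convex in $k$, and affine with slope $k$ in $n$.

For rectangular matrices, the largest spaces with bounded rank were found by Flanders \cite{Flanders}, and those of nearly maximal dimension by Atkinson and Lloyd \cite{AL}. In our setting the maximal dimension is $\max(w_0,w_s)$. This is due to Meshulam \cite{Mesh1} for large fields and to de Seguins Pazzis \cite{dSPaff} for affine spaces over all fields; the extremal spaces are described in \cite{LR,dSPaff}. Other proofs of the bound appear in \cite{Mesh2,Mokhtar}. Below the maximal dimension, a first result of Loewy \cite{Loewy} was extended as follows.

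\begin{theo}[de Seguins Pazzis {\cite[Theorems 1.3 and 1.4]{dSP}}]\label{old}
Let $r\geq2$. A linear space with upper-rank at most $r$ and dimension greater than $\max(w_1,w_{s-1})$ is congruent to a subspace of $\calW_0$ or of $\calW_s$.
\end{theo}

The proof in \cite{dSP} also covers symmetric matrices in characteristic $2$, with one more outcome, provided that $\#\K>2$. To our knowledge, the literature contains no classification below the bound of Theorem \ref{old} that is valid for general $r$, and no counterpart of that theorem for symmetric matrices over $\F_2$. We address both questions.

\subsection{Main results}

Once the dimension is low enough, spaces appear that lie in no compression space. What survives is one or the other of the two reasons why the matrices of $\calW_k$ have rank at most $r$. We write $M|_Z$ for the restriction of the bilinear form $M$ to $Z\times Z$.

\begin{theo}\label{main}
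In the alternating or the symmetric case, let $\calS$ be an affine space with $\urk\calS\leq r$, and let $0\leq k\leq s$. If $\K$ is finite, assume that $k=0$ or $6k\leq r-16$. If
$$\dim\calS>w_k,$$
then one of the following holds:
\begin{enumerate}[(i)]
\item There is a subspace $Z\subset\K^n$ of codimension $k+1$ such that $\rk M|_Z\leq r-2(k+1)$ for all $M\in\calS$.
\item There is a subspace $U\subset\K^n$ of dimension $c+k-1$ such that $\dim MU\leq k-1$ for all $M\in\calS$.
\end{enumerate}
\end{theo}

Conversely, each outcome implies that $\urk\calS\leq r$. It is convenient to introduce two invariants, both relative to $r$:
\begin{itemize}
\item $\alpha(\calS)$ is the greatest $a$ for which some $Z$ of codimension $a$ satisfies $\rk M|_Z\leq r-2a$ for all $M\in\calS$;
\item $\beta(\calS)$ is the least $b$ for which some $U$ of dimension $c+b$ satisfies $\dim MU\leq b$ for all $M\in\calS$.
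\end{itemize}
Theorem \ref{main} states that $\dim\calS>w_k$ forces $\alpha(\calS)>k$ or $\beta(\calS)<k$. An inspection of the rank $r$ matrices in $\calW_k$ gives $\alpha(\calW_k)=\beta(\calW_k)=k$, so the bound $w_k$ is sharp for every $k$.

\begin{cor}\label{levels}
Let $1\leq d\leq s/2$, with $6d\leq r-16$ if $\K$ is finite. If $\urk\calS\leq r$ and $\dim\calS>\max(w_d,w_{s-d})$, then $\alpha(\calS)>s-d$ or $\beta(\calS)<d$.
\end{cor}

For $d=1$ the conclusion is that of Theorem \ref{old}. (In characteristic not $2$, an affine space of symmetric matrices of rank at most $1$ consists of proportional matrices.) In general, the corollary reduces the classification to that of spaces of forms of rank less than $2d$ and of spaces of linear maps of rank less than $d$, whatever $n$ and $r$ are. It does reach spaces that lie in no compression space. An example, for $d=3$, $r\geq12$ and $n=r+2$, is the block-diagonal space $\Mata_{r-1}(\K)\oplus\Mata_3(\K)$ over an infinite field. When $c=1$ and $\K$ is infinite, Theorem \ref{main} applies down to dimension about $r^2/3$, whereas Theorem \ref{old} stops at $r^2/2-O(r)$.

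Over a finite field, some restriction on $k$ is necessary, and ours is optimal up to an additive term that depends only on the field.

\begin{prop}\label{counter}
Let $\#\K=q$, $r=2s$ and $c=1$. If $(r+8q-2)/6\leq k\leq r/4$, then there is a linear space $S$ with $\urk S\leq r$ and $\dim S>w_k$ for which both outcomes of Theorem \ref{main} fail.
\end{prop}

We turn to symmetric matrices over $\F_2$, for which we define $\calW_k$ and $w_k$ as in the symmetric case. When $r$ is even, let $\calW'_k$ be the space of symmetric matrices of shape \eqref{shape}, with blocks of sizes $k$, $r+1-2k$ and $c+k-1$, whose middle block is alternating. It also has dimension $w_k$ and upper-rank $r$. Denote by $\Delta(M)\in\F_2^n$ the diagonal of $M$, and for $v\in\F_2^n$ put
$$\Theta_v(M):=M+\Delta(M)v^T+v\Delta(M)^T+r\,vv^T.$$
We shall see that these affine involutions preserve the set of symmetric matrices of rank at most $r$. They account for all the large exceptional spaces.

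\begin{theo}\label{binary}
Let $2\leq r<n$, write $r=2s+\epsilon$, and set
$$\theta:=\max\left(\binom r2+2,\ w_{s-1}-\epsilon\right).$$
Let $\calS$ be an affine subspace of $\Mats_n(\F_2)$ with $\urk\calS\leq r$ and $\dim\calS>\theta$. Then, for some $v$ and some $k$, the space $\Theta_v(\calS)$ is congruent to a subspace of $\calW_k$, or $r$ is even and it is congruent to a subspace of $\calW'_k$. If $r$ is odd and $\calS$ is linear, one can take $v=0$.

For all such $n$ and $r$, the conclusion fails for some affine space of dimension $\theta$.
\end{theo}

\begin{cor}\label{binarycor}
Let $2\leq r<n$, and let $S$ be a linear subspace of $\Mats_n(\F_2)$ with $\urk S\leq r$ and $\dim S>\max(w_1,w_{s-1})$. Then $S$ is congruent to a subspace of $\calW_0$ or of $\calW_s$, or else $r$ is even and $S$ is congruent to a subspace of $\calW'_0$ or of
$$\left\{\begin{bmatrix}A&\Delta(A)\\ \Delta(A)^T&0\end{bmatrix}\oplus 0_{n-r-1}\ \Big|\ A\in\Mats_r(\F_2)\right\}.$$
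\end{cor}

The last space was found in \cite{dSPaff}. Two questions are not answered here: the exact range of $k$ in Theorem \ref{main} over a given finite field, and the form that theorem should take for symmetric matrices in characteristic $2$.

\subsection{Main strategy}

Theorem \ref{main} reduces at once to the case $\alpha(\calS)=0$. This step imitates the reduction to primitive spaces \cite{ALprim}, and the removal of a barrier in matching theory \cite{LP}. As in \cite{dSP}, we then restrict the forms to a hyperplane, apply induction, and lift the outcome. However, we lift only an inequality between dimensions. It provides a subspace $D$ that is killed by most of the space. A Schur complement argument enlarges $D$ until it accounts for the bound on the rank.

Over a finite field, a good hyperplane is found by averaging. Over an infinite field, generic hyperplanes reduce the problem to $c=1$, and we then filter the space by the kernels of generic matrices.

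Theorem \ref{binary} has an independent proof. It starts from Meshulam's idea \cite{Mesh1,Mesh2} of attaching a graph of leading entries to the space. We give each diagonal entry half its usual weight, which makes the method work over $\F_2$, as asked at the end of \cite{Mesh2}. The Tutte--Berge formula places the graph in a model. The first obstruction to placing the space itself in that model can always be removed by a congruence or by some $\Theta_v$.

\subsection{Structure of the article}

Section \ref{secext} contains three tools from linear algebra. Section \ref{secsmall} produces hyperplanes on which few forms vanish, and Section \ref{seclift} contains the lifting results. Theorem \ref{main}, Corollary \ref{levels} and Proposition \ref{counter} are proved in Section \ref{secmain}. Section \ref{secbin} deals with $\F_2$.

\section{The extraction lemmas}\label{secext}

Until the end of Section \ref{secmain} we are in the alternating or the symmetric case. We view $\calS$ as an affine space of forms on an $n$-dimensional space $V$, with $\urk\calS\leq r$ and with translation vector space $S$. We write $Mx:=M(x,\cdot)\in V^*$, and $X^\perp$ always denotes an annihilator. For $\varphi,\psi\in V^*$, we put $\varphi\psi:=\varphi\otimes\psi\pm\psi\otimes\varphi$, with the minus sign in the alternating case. For a hyperplane $H$ and a subspace $D$ of $V$, set
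$$S_H:=\{A\in S: A|_H=0\},\qquad S^D:=\{A\in S: AD=0\}.$$
We often use the identity $\nu(x+y)=\nu(x)+\nu(y)+xy$. When a second space is considered with a rank bound $r'$, its parameters are denoted by $\rho',c',\beta',w'_k$, and so on.

If $\urk\calS<r$, one can adjoin to $S$ a new form of rank $1$ (symmetric case) or $2$ (alternating case) and keep the upper-rank at most $r$. Enlarging $\calS$ neither increases $\alpha$ nor decreases $\beta$. We may therefore assume that $\urk\calS=r$ whenever this is useful.

\subsection{Forms of rank two}

\begin{lemme}[{\cite[Corollaries 2.3 and 2.5]{dSP}}]\label{extract}
If $\varphi,\psi$ are linearly independent and $\varphi\psi\in S$, then every $M\in\calS$ has rank at most $r-2$ on $\Ker\varphi\cap\Ker\psi$.
\end{lemme}

\subsection{Singular subspaces}

Let $\calT$ be an affine space of linear maps $U\to F$, and let $e\geq1$. A subspace $U'\subset U$ is called \textbf{$e$-singular} if $\dim(U'\cap\Ker M)\geq e$ for all $M\in\calT$. Thus $c+\beta(\calS)$ is the least dimension of a $c$-singular subspace for $\calS$.

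\begin{lemme}\label{rect}
If $U$ is $e$-singular and has no proper $e$-singular subspace, then $\dim\calT\leq u(u-e)$, where $u:=\dim U$.
\end{lemme}

\begin{proof}
We use induction on $u+\dim F$, for all $e$ at once. Let $T$ be the translation vector space of $\calT$, and let $f(D)$ be the dimension of its restriction to a subspace $D\subset U$. Put $b:=u-e$ and assume that $\dim T>bu$. Choose $y\in F\setminus\{0\}$, and let $\pi:F\to F/\K y$ be the projection.

The space $\pi\calT$ has a proper $e$-singular subspace. If $\dim\pi\calT=\dim\calT$, this follows by induction. Otherwise $T$ contains a map $A:x\mapsto\lambda(x)y$ with $\lambda\neq0$. If some $\pi M$ had rank $b$ on $\Ker\lambda$, one of $M$ and $M+A$ would have rank greater than $b$. So $\Ker\lambda$ is $e$-singular for $\pi\calT$.

Let $U'$ be a minimal $e$-singular subspace for $\pi\calT$, of dimension $u'<u$. By induction, $f(U')\leq u'(u'-e)+u'\leq bu'$. Hence a subspace $D$ of greatest dimension $d$ with $f(D)\leq bd$ is neither $\{0\}$ nor $U$. Choose $M\in\calT$ with $e_0:=\dim(D\cap\Ker M)<e$. The elements of $\calT$ that agree with $M$ on $D$ induce maps $U/D\to F/MD$ whose kernels have dimension at least $e-e_0$. Let $D^+/D$ be a minimal $(e-e_0)$-singular subspace for them, of dimension $p>0$. By induction,
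$$f(D^+)-f(D)\leq p(p-e+e_0)+p(d-e_0)\leq bp.$$
This contradicts the choice of $D$.
\end{proof}

\begin{cor}\label{thin}
Let $\beta:=\beta(\calS)$. There is a subspace $U$ of dimension $c+\beta$ with $\dim S-\dim S^U\leq\beta\dim U$. In particular, $\dim S\leq w_\beta$.
\end{cor}

\begin{proof}
Apply Lemma \ref{rect} to a $c$-singular subspace of least dimension, and note that $\dim S^U\leq\nu(\rho-\beta)$.
\end{proof}

If this corollary is applied to the restriction of $\calS$ to a subspace of codimension $\kappa$, the resulting $U$ satisfies
\begin{equation}\label{thinlift}
\dim S-\dim S^U\leq(\beta'+\kappa)\dim U.
\end{equation}

\subsection{The Schur complement lemma}

\begin{lemme}\label{schur}
Let $D\subset V$ have codimension $m$, and let $M\in\calS$. Put $j:=\dim MD$ and $\kappa:=\dim(MD\cap D^\perp)$. Let $V'$ be a complement of $D\cap(MD)^\perp$ in $(MD)^\perp$. Then $\dim V'=m-\kappa$, and $(M+S^D)|_{V'}$ has upper-rank at most $r':=r-j-\kappa$. Moreover $c'=c-\dim(D\cap\Ker M)$.
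\end{lemme}

\begin{proof}
Write $D=D_0\oplus D_1\oplus D_2$, where $D_0=D\cap\Ker M$ and $D_0\oplus D_1$ is the radical $D\cap(MD)^\perp$ of $M|_D$. Then $\dim D_1=\kappa$ and $\dim D_2=j-\kappa$. This gives $\dim V'$ and $c'$, and shows that $r'$ is even in the alternating case.

Let $M'\in M+S^D$. For this form, $D_2$ is non-degenerate and orthogonal to $D_1\oplus V'$. The space $D_1$ is orthogonal to $D_1\oplus V'$ and meets $\Ker M'$ trivially. Hence $\rk M'\geq(j-\kappa)+2\kappa+\rk M'|_{V'}$.
\end{proof}

\section{On the forms of small rank in the translation vector space}\label{secsmall}

In this section, $M\in\calS$ has rank $r$ and kernel $N$. The formula $M^{-1}(Mx,My):=M(x,y)$ defines a non-degenerate form on the $r$-dimensional space $N^\perp=MV$. The first lemma is implicit in \cite[Section 3]{dSP}.

\begin{lemme}\label{orth}
For $\varphi\in V^*\setminus N^\perp$, one has $S_{\Ker\varphi}=\varphi T_\varphi$ for a subspace $T_\varphi$ of $N^\perp$. If $\varphi$ and $\varphi'$ are linearly independent on $N$, then $T_\varphi$ and $T_{\varphi'}$ are $M^{-1}$-orthogonal. Finally, there is a non-zero $z\in N$ such that $\dim S_H\leq s$ for every hyperplane $H$ that avoids $z$.
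\end{lemme}

\begin{proof}
An element of $S_{\Ker\varphi}$ reads $\varphi\psi$. By Lemma \ref{extract}, $\varphi$ and $\psi$ are linearly dependent on $N$, so $\psi=\psi_0+a\varphi$ with $\psi_0\in N^\perp$. In the alternating case, $\varphi\psi=\varphi\psi_0$. In the symmetric case, choose a complement of $N$ inside $\Ker\varphi$. The corresponding Schur complement of $M+t\varphi\psi$ vanishes, so $2at=t^2M^{-1}(\psi_0,\psi_0)$ for all $t\in\K$. Hence $a=0$, and $T_\varphi$ is totally isotropic.

Next, let $\psi\in T_\varphi$ and $\psi'\in T_{\varphi'}$, and choose a complement of $N$ inside $\Ker\varphi\cap\Ker\varphi'$. The Schur complement of $M+\varphi\psi+\varphi'\psi'$ has $\pm M^{-1}(\psi,\psi')$ as an entry, so this scalar is zero.

In the symmetric case, any non-zero $z\in N$ has the required property. In the alternating case, $\dim N\geq2$, and all the $\varphi$ with $\dim T_\varphi>s$ are proportional on $N$. We take $z$ in their common kernel.
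\end{proof}

\begin{prop}\label{average}
Assume that $\K$ is finite, $\alpha(\calS)=0$ and $c\geq4$. Then some hyperplane $H$ satisfies $\dim S_H\leq 2s/(2^c-1)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $C\subset V^*$ have dimension $a$, with $1\leq a\leq s$. We find a hyperplane $C'$ of $C$ and a subspace $F\subset V^*$ with $\dim F\leq r+1$ such that
$$\psi\in C\setminus C'\ \text{ and }\ \varphi\psi\in S\quad\Longrightarrow\quad\varphi\in F.$$
As $\alpha(\calS)=0$, some $M'\in\calS$ has rank greater than $r-2a$ on $C^\perp$. Consider a longest list $\varphi_1\psi_1,\dots,\varphi_i\psi_i$ in $S$ such that the $\psi_l$ are independent in $C$, the $\varphi_l$ are independent modulo $C$, and $M'$ has rank greater than $r-2a$ on
$$Z:=C^\perp\cap\Ker\varphi_1\cap\dots\cap\Ker\varphi_i.$$
Repeated use of Lemma \ref{extract} shows that $i<a$. Let $C'$ be a hyperplane of $C$ that contains the $\psi_l$. If $\rk M'|_Z\geq r-2a+3$, put $F:=Z^\perp$. Otherwise, let $F$ be the annihilator of the radical of $M'|_Z$. In both cases $\dim F\leq a+i+(r-2a+2)\leq r+1$. Any $\varphi\notin F$ is non-zero on $Z$, and $M'$ has rank greater than $r-2a$ on $Z\cap\Ker\varphi$. Since the list cannot be extended, $C'$ and $F$ are as required.

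\textbf{Step 2.} Let $q:=\#\K$ and fix a non-zero $z\in N$. Split $V^*\setminus N^\perp$ into two sets, according to whether $\varphi(z)$ vanishes. Each has at least $q^{n-1}-q^r$ elements. By Lemma \ref{orth}, the sums of the $T_\varphi$ over these two sets are orthogonal. So for one of the sets, say $\Omega$, the sum $C$ has dimension $a\leq s$.

Iterating Step 1 from $C$ gives subspaces $F_1,\dots,F_a$ of dimension at most $r+1$ such that, for $\varphi\in\Omega$, the dimension of $T_\varphi$ is at most the number of indices $l$ with $\varphi\in F_l$. The average of $\dim T_\varphi$ over $\Omega$ is therefore at most
$$\frac{sq^{r+1}}{q^{n-1}-q^r}=\frac{sq}{q^{n-r-1}-1}.$$
In the alternating case, $n-r-1=c$. In the symmetric case, $n-r-1=c-1$ and $q\geq3$. As $c\geq4$, the average is at most $2s/(2^c-1)$ in both cases.
\end{proof}

\section{Lifting results}\label{seclift}

\subsection{Lifting a drop in the rank}

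In this subsection we allow $n\leq\rho$; the definition of $\alpha$ is unchanged.

\begin{lemme}\label{sparse}
Assume that $\alpha(\calS)=0$. Let $Z\subset V$ have codimension $a$, with $\urk\calS|_Z\leq r-2a+2$. Then $P:=\{A\in S:A|_Z=0\}$ has dimension at most $\nu(\rho)-\nu(\rho-a)$.
\end{lemme}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Choose $M\in\calS$ with $m:=\rk M|_Z>r-2a$. Write $Z=X\oplus R$, where $R$ is the radical of $M|_Z$. Each $M'\in M+P$ induces a map $B(M'):V/Z\to R^*$, and $\rk M'\geq m+2\rk B(M')$. So none of these maps is injective.

Let $Y/Z$ be a minimal $1$-singular subspace for them, of dimension $e$. Let $Q$ be the space of forms in $P|_Y$ that vanish on $Z\times Y$. Then $\dim Q\leq\nu(e)$, and Lemma \ref{rect} gives $\dim P|_Y\leq e(e-1)+em+\dim Q$. We claim that
\begin{equation}\label{PY}
\dim P|_Y\leq e(\rho-a)+\nu(e).
\end{equation}
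This is clear if $e-1+m\leq\rho-a$. Otherwise we are in the symmetric case, with $e=a$ and $m=r-2a+2$, and it suffices to show that $\dim Q\leq\nu(a)-a$.

By the minimality of $Y/Z=V/Z$, the one-dimensional kernels of the maps $B(M')$ span $V/Z$. Suppose that the class of $y$ spans $\Ker B(M')$, and let $A\in Q$. Splitting off the $a-1$ pairs given by $B(M')$, we obtain
$$r\geq\rk(M'+A)\geq2(a-1)+\rk(M'+A)|_{X\oplus\K y}.$$
So $M'+A$ is singular on $X\oplus\K y$ for all $A\in Q$. As $M|_X$ is non-singular, $A(y,y)=0$. This gives $a$ independent conditions on $Q$, and proves \eqref{PY}.

Finally, $\urk\calS|_Y\leq r-2(a-e)+2$. By induction, the kernel of $P\to P|_Y$ has dimension at most $\nu(\rho)-\nu(\rho-a+e)$. Adding \eqref{PY} gives the result.
\end{proof}

\begin{prop}\label{critical}
Assume that $\alpha(\calS)=0$.
\begin{enumerate}[(a)]
\item One has $\dim S\leq\nu(\rho)=w_0$.
\item If $H$ is a hyperplane with $a:=\alpha(\calS|_H)>0$, then $\dim S\leq w_{a-1}(\rho+2)$.
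\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$, and start with (b). Let $Z$ have codimension $a$ in $H$, with $\urk\calS|_Z\leq r-2a$. By the maximality of $a$, we have $\alpha(\calS|_Z)=0$ relative to $r-2a$. Point (a) for $\calS|_Z$ and Lemma \ref{sparse} give
$$\dim S\leq\nu(\rho)-\nu(\rho-a-1)+\nu(\rho-2a)=\nu(\rho)-\frac{(a-1)(2r-3a)}2=w_{a-1}(\rho+2).$$
Note that this is at most $\nu(\rho)$.

For (a), we may assume that $n>\rho$ and that some $M\in\calS$ has rank $r$. Take a hyperplane $H$ that does not include $\Ker M$. If $\alpha(\calS|_H)>0$, we use (b). Otherwise $S_H=\{0\}$ by Lemmas \ref{orth} and \ref{extract}, and we apply induction to $\calS|_H$.
\end{proof}

\subsection{Lifting singular subspaces}

We assume again that $n>\rho$. Put
$$\sigma:=\frac r2+1\qquad\text{and}\qquad\tau(m):=\nu(m)-\nu(m-\sigma)=\nu(\sigma)+\sigma(m-\sigma).$$

\begin{prop}\label{large}
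If $\dim S>\tau(n)$, then $\beta(\calS)<s$.
\end{prop}

\begin{lemme}\label{grow}
Let $D\neq\{0\}$ have codimension $m\geq\sigma$. Assume that $\dim S^D>\tau(m)$ and that $D$ is not $c$-singular. Then there are a subspace $D^+\supsetneq D$, of codimension $m^+$, and an integer $b$ with $0\leq b<s$, such that
$$\sigma<m^+\leq\rho-b\qquad\text{and}\qquad\dim S^D-\dim S^{D^+}\leq b(m-m^+).$$
\end{lemme}

We prove the two statements together by induction on $n$.

\begin{proof}[Proof of Lemma \ref{grow}]
Choose $M\in\calS$ with $\dim(D\cap\Ker M)<c$, and apply Lemma \ref{schur}. The space $\calS':=(M+S^D)|_{V'}$ has $c'>0$, and
$$\dim\calS'\geq\dim S^D-\nu(m)+\nu(m-\kappa)>\nu(m-\kappa)-\nu(m-\sigma)\geq\tau'(m-\kappa).$$
The last inequality holds because $m-\kappa-\sigma'=m-\sigma+(j-\kappa)/2\geq m-\sigma\geq0$, these numbers being integers in the alternating case. By induction, $\beta'<\lfloor r'/2\rfloor\leq s-\kappa$.

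Let $U\subset V'$ be given by Corollary \ref{thin} for $\calS'$. Put $D^+:=D\oplus U$ and $b:=\beta'+\kappa$. As $V'$ has codimension $\kappa$ in $V/D$, inequality \eqref{thinlift} gives the bound on $\dim S^D-\dim S^{D^+}$. Moreover $m^+=\rho-j-\beta'$, so $b\leq m^+\leq\rho-b$. If $m^+\leq\sigma$, then
$$\dim S^D\leq\nu(m^+)+m^+(m-m^+)=\nu(m)-\nu(m-m^+)\leq\tau(m),$$
which is false.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
If $s=0$, the hypothesis contradicts Proposition \ref{critical}(a). Assume that $s\geq1$ and that some $M\in\calS$ has rank $r$, and take $z\in\Ker M$ as in Lemma \ref{orth}.

It suffices to find $D\neq\{0\}$, of codimension at least $\sigma$, with
\begin{equation}\label{start}
\dim S-\dim S^D\leq\sigma\dim D.
\end{equation}
Indeed, repeated use of Lemma \ref{grow} then yields a $c$-singular subspace $D$ of codimension $m\geq\sigma$ with $\nu(m)\geq\dim S^D>\tau(m)$. This forces $m>\sigma$, whence $\beta(\calS)\leq\rho-m<s$.

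\textbf{Case 1: $c\geq2$.} Take a hyperplane $H$ that avoids $z$. Then $\dim S|_H>\tau(n-1)$, so $\beta':=\beta(\calS|_H)<s$ by induction. Corollary \ref{thin} provides a non-zero subspace of $H$ with codimension $\rho+1-\beta'\geq\sigma$ in $V$. It satisfies \eqref{start} by \eqref{thinlift}.

\textbf{Case 2: $c=1$.} If $\dim Sz\leq1$, take $D:=\K z$. Otherwise, since $\calS z=Sz$, some $M'\in\calS$ satisfies $M'z\neq0$ and $M'(z,z)=0$. Choose $x$ with $M'(x,x)=0$ and $M'(x,z)=1$. Apply Lemma \ref{schur} to $M'$ and $\K x$. It gives a space $\calS'$ in dimension $n-2$, with $r'=r-2$ and $c'=1$.

The hyperplane $H:=\Ker(M'x)$ avoids $z$, and $\dim Sx\leq r+1$. Since $\tau(n)-\tau'(n-2)=r+\sigma\geq r+1+s$, we get
$$\dim\calS'\geq\dim S-\dim Sx-\dim S_H>\tau'(n-2).$$
By induction, $\beta'<s-1$. Let $U$ be given by Corollary \ref{thin} for $\calS'$, so that $u:=\dim U=\beta'+1$ lies between $1$ and $s-1$. Then $D:=\K x\oplus U$ has codimension at least $n-s\geq\sigma$, and
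$$\dim S-\dim S^D\leq(r+1)+u^2=\sigma(u+1)-(u-1)(\sigma-1-u)\leq\sigma(u+1).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Reduction to the case $\alpha(\calS)=0$}

Let $a:=\alpha(\calS)$, and let $Z$ have codimension $a$ with $\urk\calS|_Z\leq r':=r-2a$. The space $\calS|_Z$ has $\alpha'=0$ and $c'=c+a$, and $\dim S\leq\dim S|_Z+\nu(n)-\nu(n-a)$. Proposition \ref{critical}(a) and \eqref{wk} give, over every field,
\begin{equation}\label{walpha}
\dim\calS\leq w_{\alpha(\calS)}.
\end{equation}
Corollary \ref{levels} follows from this and Theorem \ref{main}. Indeed, convexity excludes $d\leq\alpha(\calS)\leq s-d$, and if $\alpha(\calS)<d$ we apply the theorem with $k=d$.

Now assume that $\dim\calS>w_k$ and $a\leq k$. Then $a<k$ by \eqref{walpha}, and $\dim S|_Z>w'_{k-a}(n-a)$ by \eqref{wk}. Clearly $\beta(\calS)\leq\beta'+a$, and $6k\leq r-16$ implies $6(k-a)\leq r'-16$. It therefore suffices to prove that $\beta(\calS)<k$ under the assumptions
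$$\alpha(\calS)=0,\qquad\urk\calS=r,\qquad k\geq1,\qquad\dim S>w_k(n).$$

\subsection{Finite fields}

We use induction on $n$. Put $h:=r/2$ and $c_0:=(h-3k-2)/2$, so that $c_0\geq3$. For $m=\rho+e$, one computes that
$$w_k(m)-w_h(m)=\tfrac12(h-k)(h-3k+1-2e)\qquad\text{and}\qquad\tau(m)-w_h(m)=h+e.$$
If $e\leq c_0$, the first difference is at least $\frac32(h-k)=h+c_0+1$. By convexity,
\begin{equation}\label{compare}
m\leq\rho+c_0\quad\Longrightarrow\quad w_k(m)\geq\tau(m)\ \text{ and }\ w_k(m)\geq w_b(m)\text{ for }k\leq b\leq s.
\end{equation}
We also note that, for integers $0\leq b\leq x\leq\rho-b$,
\begin{equation}\label{mono}
\nu(x)+b(m-x)\leq w_b(m),
\end{equation}
because the left-hand side is non-decreasing in $x$ on that range.

\textbf{Case 1: $c\leq c_0$.} By \eqref{compare} and Proposition \ref{large}, $\beta(\calS)<s$. Corollary \ref{thin} gives $w_k<w_{\beta(\calS)}$, so $\beta(\calS)<k$ by \eqref{compare}.

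\textbf{Case 2: $c>c_0$.} Then $c\geq4$ and $s\leq3k+2c+1$, whence $2s<(k+1)(2^c-1)$. Proposition \ref{average} yields a hyperplane $H$ with $\dim S_H\leq k$. Thus $\dim S|_H>w_k(n-1)$, and Theorem \ref{main} applies to $\calS|_H$ by induction.

If $\alpha(\calS|_H)>k$, then Proposition \ref{critical}(b) and \eqref{compare} give $\dim S\leq w_k(\rho+2)\leq w_k(n)$, which is false. So $\beta(\calS|_H)<k$. By \eqref{thinlift}, there is a non-zero subspace $D$ whose codimension $m$ satisfies
$$\sigma\leq m\leq\rho+1\qquad\text{and}\qquad\dim S^D>w_k(m).$$
Choose $D$ maximal with these properties.

Suppose that $D$ is not $c$-singular. By \eqref{compare}, Lemma \ref{grow} applies and gives $D^+$ and $b$. By \eqref{mono},
$$w_k(m)<\dim S^D\leq\nu(m^+)+b(m-m^+)\leq w_b(m).$$
So $b<k$ by \eqref{compare}. Then $\dim S^{D^+}>w_k(m^+)$, contradicting the maximality of $D$.

Hence $D$ is $c$-singular. As $\nu(m)>w_k(m)$, inequality \eqref{mono} with $b=k$ and $x=m$ shows that $m>\rho-k$. Therefore $\beta(\calS)\leq\rho-m<k$.

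\subsection{Infinite fields}

The linear span of $\calS$ still has upper-rank $r$, so we assume that $\calS=S$. We have $w_j(\rho+1)-w_{j-1}(\rho+1)=3j-r-1$, which is non-negative for $j>r/3$. Also $w_k(\rho+1)\leq w_k(n)$. Replacing $k$ with $\min(k,\lfloor r/3\rfloor)$, and using Proposition \ref{critical}(a) if this is zero, we are reduced to the following statement.

\begin{prop}\label{infinite}
Let $\K$ be infinite, and let $S$ be linear with $\urk S=r$ and $\alpha(S)=0$. If $1\leq k\leq r/3$ and $\beta(S)\geq k$, then $\dim S\leq w_k(\rho+1)$.
\end{prop}

Below, \emph{generic} means ``in a suitable non-empty Zariski open set''. An upper bound on a rank that holds for generic $M\in S$ holds for all $M\in S$. We write $N=N(M):=\Ker M$, and we let $L$ be the span of the generic kernels. In the alternating case $L=V$, since the rank is at most $r-2$ on any hyperplane that includes $L$. In the symmetric case, a subspace is $c$-singular if and only if it includes $L$, so $\dim L=c+\beta(S)$.

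The next lemma is a version of a classical fact on hyperplane sections of non-degenerate varieties.

\begin{lemme}\label{span}
Assume that the spaces $N\cap U$, for generic $M$, have dimension $\ell\geq2$ and span $U$. Then, for a generic hyperplane $H$, the spaces $N\cap U\cap H$, for generic $M$, span $U\cap H$.
\end{lemme}

\begin{proof}
We count dimensions over the algebraic closure of $\K$. Let $S^\circ\subset S$ be the open set where $\dim(N\cap U)=\ell$. The pairs $(M,\chi)\in S^\circ\times U^*$ with $\chi(N\cap U)=0$ form a variety of dimension $\dim S+\dim U-\ell$. So the cone $\Sigma$ of those $\chi$ that are paired with all the points of some hypersurface of $S^\circ$ has dimension at most $\dim U-\ell+1<\dim U$.

Take a non-zero $\varphi\in U^*$ outside the closure of $\Sigma$. Suppose that some $\psi\in U^*\setminus\K\varphi$ vanishes on $N\cap U\cap\Ker\varphi$ for generic $M$. Then $\psi=\lambda(M)\varphi$ on $N\cap U$ for a rational function $\lambda$, which is not constant because the $N\cap U$ span $U$. Its level sets show that $\psi-t\varphi\in\Sigma$ for infinitely many $t$. Hence $\varphi$ lies in the closure of $\Sigma$, a contradiction.
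\end{proof}

\begin{proof}[Proof of Proposition \ref{infinite}]
\textbf{Step 1: Reduction to $c=1$.} Let $c\geq2$, and let $H=\Ker\varphi$ be a generic hyperplane. A generic $M$ has rank $r$ on $H$, with kernel $N\cap H$. By Lemma \ref{span}, these kernels span $L\cap H$.

Suppose that the rank is at most $r-2$ on a hyperplane $H\cap\Ker\psi$ of $H$. Then $\psi$ vanishes on $L\cap H$. After adding a multiple of $\varphi$, it vanishes on $L$. Then $\Ker\psi=N+(H\cap\Ker\psi)$, so the rank is at most $r-2$ on $\Ker\psi$, which is false. Hence $\alpha(S|_H)=0$, and $S_H=\{0\}$ by Lemmas \ref{orth} and \ref{extract}.

To conclude by induction on $c$, we need such an $H$ with $\beta(S|_H)\geq k$. In the symmetric case, $\beta(S|_H)=\dim(L\cap H)-(c-1)=\beta(S)$.

In the alternating case, let $U$ be $c$-singular with dimension $c+\beta(S)$. Since $\dim N=c+1$, we have $U\neq V$. So the generic $N\cap U$ has dimension $c$, and these spaces span $U$ by minimality. Suppose that every generic $H$ includes a subspace $U_H$ of dimension at most $c+k-2$ that is $(c-1)$-singular for $S|_H$. For generic $M$, we then have $\dim(N\cap U_H)\geq c-1$ and $\dim MU_H\leq k-1$.

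Given $H$, choose a second generic hyperplane $H'$ that does not include the generic $N\cap U_H$. Then $U_H+U_{H'}$ is $c$-singular, with dimension at most $(c+1)+2(k-1)$. So $\beta(S)\leq2k-1$. Next, $\dim(U\cap H)>\dim U_H$, so by Lemma \ref{span} the generic $N\cap U\cap H$ is not included in $U_H$. It therefore spans $N\cap H$ together with $N\cap U_H$. This gives $H\subset U+U_H$, and
$$r=\dim MH\leq(2k-1)+(k-1)<r,$$
a contradiction. From now on, $c=1$.

\textbf{Step 2: An isotropy relation.} Let $M$ have rank $r$, and let $x\in N$ and $y\in(ML)^\perp$. Given $A\in S$, extend $x$ to a vector $x-tx'+t^2x''+\cdots$ of $\Ker(M+tA)$. Its coefficients lie in $L$, and $Ax=Mx'$, $Ax'=Mx''$. These are the classical relations of Flanders and Atkinson \cite{Flanders,Atk}. They give
$$Ax,\ Ay\in N^\perp\qquad\text{and}\qquad M^{-1}(Ax,Ay)=\pm A(x',y)=0.$$
Let $F$ be a subspace with $F\cap N=\{0\}$. Let $R$ be the radical of $M|_F$, of dimension $\kappa$. The space $G:=(F+N)^\perp$ has dimension $r-\dim F$, and the radical of $M^{-1}$ on $G$ is $MR$. The space $T:=\{(Ax,Ay):A\in S^F\}$ is totally singular for the quadratic form $(\varphi,\psi)\mapsto M^{-1}(\varphi,\psi)$ on $G\times G$. Hence
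\begin{equation}\label{layer}
\dim T\leq r-\dim F+\kappa,
\end{equation}
with equality only if $MR\times MR\subset T$. In the symmetric case, taking $y=x$ gives likewise
\begin{equation}\label{halflayer}
\dim S^Fx\leq\tfrac12(r-\dim F+\kappa).
\end{equation}

\textbf{Step 3: The symmetric case with $e:=n-\dim L\leq k$.} Put $u:=\dim L$. Take generic $M_1,\dots,M_u$, with kernels $\K x_1,\dots,\K x_u$. The $x_i$ form a basis of $L$. Let $F_i$ be the span of $x_1,\dots,x_i$, and let $\kappa_i$ be the corank on $F_i$ of a generic $M$.

The form $M|_L$ has rank $t\geq u-e-1$. For $i\leq t$, the space $F_i$ meets its radical trivially, and $\kappa_i\leq1$ by induction on $i$. Indeed, if $\kappa_{i-1}=1$, the radical of $M|_{F_{i-1}}$ is not orthogonal to the generic $x_i$, so $\kappa_i=0$. For $i\geq t$ we have $\kappa_i=i-t$. Hence $\sum_{i<u}\kappa_i\leq u-1+\binom e2$. Applying \eqref{halflayer} to $M_{i+1}$ and $F_i$, we find
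$$\dim S\leq\nu(e)+\frac12\sum_{i=0}^{u-1}(r-i+\kappa_i)\leq\frac{\nu(n)-1+e^2}2\leq\frac{\nu(n)-1+k^2}2.$$
The last expression equals $w_k-(r-2k)(r-2k-1)/4$, so we are done in this case.

\textbf{Step 4: The remaining cases.} The triples $(M,x,y)$ of Step 2 form a vector bundle over an open subset of $S$. Their vectors $x$ and $y$ span $V$. In the alternating case, this is because $L=V$. In the symmetric case, a non-zero $\varphi$ that kills them all reads $\varphi=Mx'$ with $x'\in L\setminus N$. Then $N+\K x'$ lies in the radical of $M|_{\Ker\varphi}$, contradicting $\alpha(S)=0$.

Take generic triples $(M_j,x_j,y_j)$ for $1\leq j\leq k+1$, and let $F_j$ be the span of $x_1,y_1,\dots,x_j,y_j$. We claim that $\dim F_j=2j$. In the symmetric case, both $L$ and $V/L$ have dimension greater than $k$, and the claim follows. In the alternating case, $x_j$ and $y_j$ span $N(M_j)$. If $\beta(S)\geq2k$, no subspace of dimension at most $2k$ meets the generic kernel non-trivially, which gives the claim. Otherwise, let $U$ be $1$-singular of least dimension, so that $k<\dim U\leq2k$. The lines $N\cap U$ span $U$, the lines $(N+U)/U$ span $V/U$, and $\dim V/U>k$. The claim follows again.

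For $j\leq k$, a generic $M$ thus has $F_j\cap N=\{0\}$. Its corank $\kappa_j$ on $F_j$ is at most $2$. Indeed, this is clear if $\kappa_{j-1}=0$. If $\kappa_{j-1}>0$, a non-zero vector of the radical of $M|_{F_{j-1}}$ is not orthogonal to both $x_j$ and $y_j$, so $\kappa_j\leq\kappa_{j-1}$.

Now apply \eqref{layer} to $(M_j,x_j,y_j)$ and $F_{j-1}$. We claim that
$$\dim S^{F_{j-1}}-\dim S^{F_j}\leq r-j+1.$$
This is immediate for $j\neq2$. If it failed for $j=2$, then $T$ would include $\{0\}\times M_2F_1$. Polarizing the relation of Step 2 would give $A(x_2,F_1)=0$ for all $A\in S$. By genericity, $S$ would vanish on $L\times V$, contradicting $\beta(S)\geq1$. Summing over $j$, we get
$$\dim S\leq\sum_{j=1}^{k+1}(r-j+1)+\binom{r-2k}2=w_k(\rho+1).\qedhere$$
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Proof of Proposition \ref{counter}}

The hypotheses give $3k+1-s\geq4q$ and $k\leq s/2\leq s-q$. Write $V=P\oplus Y\oplus Z$, with summands of dimensions $q$, $s$ and $n-s-q$. Fix a basis $p_1,\dots,p_q$ of $P$, independent linear forms $\chi_1,\dots,\chi_q$ in $(P\oplus Z)^\perp$, and a non-zero form $B$ on $Z$ of the given kind. Let $\lambda_0,\dots,\lambda_q$ be pairwise non-proportional linear forms on $\K^2$. Define $S$ as the space of all forms $M$ such that, for some $t\in\K^2$,
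$$M|_Z=\lambda_0(t)B\qquad\text{and}\qquad Mp_i=\lambda_i(t)\chi_i\quad(1\leq i\leq q).$$
For every $t$, some $\lambda_i(t)$ vanishes. So either $M$ kills some $p_i$, or it vanishes on $P\oplus Z$, which has codimension $s$. Hence $\urk S\leq r$. Moreover $\dim S=w_s-qs+2>w_k$, because $w_s-w_k=\frac12(s-k)(3k+1-s)\geq qs$.

Taking $t\neq0$ with $\lambda_0(t)=0$, one sees that every subspace of $Z$ of dimension $n-r$ is the kernel of an element of $S$. So a $1$-singular subspace has dimension greater than $s-q$, and $\beta(S)\geq s-q\geq k$.

It remains to check that $\alpha(S)=0$. Let $1\leq i\leq q$, and let $X$ be a hyperplane of $Y$ on which the $\chi_l$ with $l\neq i$ are independent. Their common kernel $X_0$ in $X$ has dimension $s-q$, which is at least the corank of $B$. Take $t\neq0$ with $\lambda_i(t)=0$. We can choose a corresponding $M\in S$ that is non-degenerate on $X_0\oplus Z$. It kills $p_i$, and its rank on $P\oplus X\oplus Z$ is at least $2(q-1)+(n-2q)=n-2>r-2$.

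Now suppose that the rank is at most $r-2$ on a hyperplane $H$. Then $H$ includes the kernel of every element of rank greater than $r-2$. So $H$ includes $Z$ and every $p_i$, that is, $H=P\oplus X\oplus Z$ for a hyperplane $X$ of $Y$. The previous paragraph applies to $X$ for a suitable $i$, and gives a contradiction. \qed

\section{Proof of Theorem \ref{binary}}\label{secbin}

In this section, all matrices are symmetric with entries in $\F_2$.

\subsection{The maps $\Theta_v$}

We have $\Delta(PMP^T)=P\Delta(M)$ and $\Delta(\Theta_v(M))=\Delta(M)+rv$. It follows that $\Theta_v\Theta_{v'}=\Theta_{v+v'}$ and $P\Theta_v(M)P^T=\Theta_{Pv}(PMP^T)$. So any composite of congruences and maps $\Theta_v$ is a single $\Theta_v$ followed by a congruence.

\begin{lemme}
If $\rk M\leq r$, then $\rk\Theta_v(M)\leq r$.
\end{lemme}

\begin{proof}
If $M$ is alternating, then $\Theta_v(M)=M+r\,vv^T$, and we use that $\rk M$ is even. Otherwise $M$ is congruent to a diagonal matrix \cite{Albert}. So $M=\sum_{i=1}^ru_iu_i^T$, where some $u_i$ may be zero. Then $\Delta(M)=\sum u_i$ and $\Theta_v(M)=\sum_{i=1}^r(u_i+v)(u_i+v)^T$.
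\end{proof}

\subsection{Graphs with no large matching}

An \textbf{edge} is a subset of $\{1,\dots,n\}$ with two elements, or with one element, in which case it is a \textbf{loop}. A graph is a set of edges, and the degree of a vertex is the number of edges that contain it. A matching is a set of disjoint edges; we call it \textbf{large} if it covers more than $r$ vertices.

Let $0\leq k\leq s$ and $t:=r-2k$. A \textbf{model} $W=(C,B)$ is given by disjoint sets of vertices with $|C|=k$. It consists of all the edges that meet $C$, together with a \textbf{core} of one of two types:
\begin{itemize}
\item \emph{looped}: $|B|=t$, and the core consists of all the edges inside $B$;
\item \emph{loopless}, for even $r$ only: $|B|=t+1$, and the core consists of all the pairs inside $B$.
\end{itemize}
These are the patterns of $\calW_k$ and $\calW'_k$. A model has no large matching, and its core has $\binom{t+1}2$ edges. For $k<s$, put
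$$\theta_k:=kn-\binom k2+\binom t2+2.$$
This is convex in $k$, so $\max_k\theta_k=\max(\theta_0,\theta_{s-1})=\theta$.

\begin{lemme}\label{exists}
A graph $G$ with $|G|\geq\theta$ and no large matching is included in a model.
\end{lemme}

\begin{proof}
We use the Tutte--Berge formula in the following form. There is a set $C$ of vertices with $2|C|+\sum r_i\leq r$, where the sum runs over the components of $G-C$, and $r_i$ is the order of the $i$-th component, minus $1$ if that component is odd and has no loop. To deduce this from the usual formula, take two copies of $G$ without their loops, and join the two copies of each looped vertex. The Gallai--Edmonds barrier \cite[Chapter 3]{LP} of the resulting graph is canonical, so it consists of two copies of a set $C$, which is as required.

Let $k:=|C|$. If at most one $r_i$ is positive, then $G$ is included in a model. Otherwise $k<s$, and $G-C$ has at most $\sum\binom{r_i+1}2\leq\binom t2+1$ edges, so $|G|<\theta_k$.
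\end{proof}

We record that, for $1\leq a\leq t/2$,
\begin{equation}\label{count}
\binom{t+1}2-\binom{t+1-a}2+\binom{t+1-2a}2\leq\binom t2+1,
\end{equation}
the difference between the two sides being $(a-1)(2t-2-3a)/2$.

\begin{lemme}\label{unique}
Let $G$ be included in a model $W=(C,B)$, with $|G|\geq\theta$ and $|C|=k$.
\begin{enumerate}[(a)]
\item $C$ is the set of vertices whose degree in $G$ exceeds $r-k$.
\item Any model that includes $G$ equals $W$, except that they may differ in their loops when $r$ is odd.
\end{enumerate}
\end{lemme}

\begin{proof}
The vertices of $B$ have degree at most $r-k$, and those outside $B\cup C$ have degree at most $k$. If a vertex of $C$ had degree at most $r-k$, we would have $|G|\leq w_k-n+r-k=\theta_{k-1}-2$. This proves (a).

Let $(C',B')$ be a second model that includes $G$, say with $|C'|=k+a$ and $a\geq0$. By (a), $C\subset C'\subset C\cup B$. If $a>0$, the edges of $G$ inside $B$ either meet $C'\setminus C$ or lie in the second core. Their number is at most the left-hand side of \eqref{count}, so $|G|<\theta_k$. Hence $C=C'$. If $k<s$, two distinct cores share at most $\binom t2$ edges, so the cores are equal. If $k=s$, a core is empty for even $r$ and is a single loop for odd $r$.
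\end{proof}

\subsection{The leading graph}

Let $\calS$ be as in Theorem \ref{binary}. Fix rationally independent real numbers $1<\omega_1<\dots<\omega_n<2$, and give each set of vertices the weight $\omega(I):=\sum_{i\in I}\omega_i$. For an edge $e$, let $m_e$ be the corresponding matrix entry, seen as an affine function on $\calS$. Put $m_\emptyset:=1$.

The \textbf{leading graph} $G$ consists of the edges $e$ for which $m_e$ is not a linear combination of the $m_f$ with $\omega(f)<\omega(e)$, where $f=\emptyset$ is allowed. The $m_e$ with $e\in G$ are affine coordinates on $\calS$, so $|G|=\dim\calS>\theta$.

Every function on $\calS$ is a unique square-free polynomial in these coordinates. Give $m_e$, for $e\in G$, the weight $\omega(e)$, and define the weight of a function as the greatest weight of its monomials. The relation $m_e^2=m_e$ only lowers weights. For any edge $e$ with $m_e\neq0$, the weight of $m_e$ is $\omega(\ell(e))$ for a unique $\ell(e)\in G\cup\{\emptyset\}$. We call $\omega(e)-\omega(\ell(e))$ the \textbf{defect} of $e$, and we declare the defect infinite if $m_e=0$. It is non-negative, and it is zero exactly for $e\in G$.

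In a principal minor of a symmetric matrix over $\F_2$, the terms of two distinct mutually inverse permutations cancel. Hence
\begin{equation}\label{det}
\sum_{\mu}\prod_{e\in\mu}m_e=0\qquad\text{whenever }|I|>r,
\end{equation}
where $\mu$ runs over the partitions of $I$ into edges. The part of weight $\omega(I)$ in \eqref{det} is the sum over the $\mu\subset G$. So $G$ has no large matching, and by Lemma \ref{exists} it is included in a model $W=(C,B)$. Let $\delta>0$ be the least defect of an edge outside $W$. We must arrange that $\delta=\infty$.

If $r$ is even, we allow all congruences and all maps $\Theta_v$. If $r$ is odd, we first apply some $\Theta_v$ to obtain $0\in\Delta(\calS)$, which is unnecessary when $\calS$ is linear. We then allow only the congruent spaces for which $\Delta(\calS)$ is spanned by a final segment of the standard basis. Loops are lighter than all other edges, so this ensures the following:
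\begin{itemize}
\item[(N)] If $r$ is odd, the loops of $G$ are those of a final segment of $\{1,\dots,n\}$, and $m_e=0$ for every other loop.
\end{itemize}
Among the allowed spaces and the models that include their leading graphs, choose a pair with $\delta$ maximal. Assume that $\delta<\infty$.

\subsection{Removing the first obstruction}

Let $E$ be the set of edges outside $W$ with defect $\delta$. By (N), it contains no loop if $r$ is odd. Each $\mu$ in \eqref{det} contains an edge outside $W$. So the part of weight $\omega(I)-\delta$ in \eqref{det} reads
\begin{equation}\label{first}
\sum_{e\in E,\ e\subset I}\ \sum_{\mu}\ m_{\ell(e)}\prod_{f\in\mu}m_f=0,
\end{equation}
where $\mu$ runs over the partitions of $I\setminus e$ into edges of $G\setminus\{\ell(e)\}$. By rational independence, the difference of indicator vectors $\xi:=\mathbf 1_e-\mathbf 1_{\ell(e)}$ is the same for all $e\in E$. In particular, $\ell$ is injective on $E$, and the edges of $E$ have a common vertex. Put
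$$G':=(G\setminus\ell(E))\cup E.$$

\begin{claim}\label{swap}
If $|E|=1$ or $\emptyset\notin\ell(E)$, then $G'$ is included in a model $W'$, and $|W\cap W'|<\theta$.
\end{claim}

\begin{proof}
A large matching of $G'$ would consist of one edge $e\in E$ and a set $\mu\subset G\setminus\ell(E)$. Its monomial would occur exactly once in \eqref{first}, which is impossible. So Lemma \ref{exists} gives $W'$. Since $E\subset W'\setminus W$, the last assertion follows from Lemma \ref{unique}(b).
\end{proof}

If $|E|=1$, then $|G\cap G'|\geq\theta$, which contradicts the claim. So $|E|\geq2$. Then $e\cap\ell(e)\neq\emptyset$ for some $e\in E$, and only two cases remain.

\medskip
\noindent\textbf{Case 1: $\xi=\mathbf 1_{\{j\}}-\mathbf 1_{\{i\}}$, with $i<j$.}
Let $T$ range over the sets with at most one element that avoid $i$ and $j$, and write $Ti:=T\cup\{i\}$. The edges of $E$ have the form $Tj$, with $\ell(Tj)=Ti$. Say that $i$ \emph{dominates} $j$ in a graph if it contains $Ti$ whenever it contains $Tj$. In a model, one of any two vertices dominates the other. As $E\neq\emptyset$, the vertex $i$ dominates $j$ in $W$.

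Form $G^\flat$ from $G$ by replacing $Tj$ with $Ti$ whenever $Tj$ is present and $Ti$ is not. The same operation applied to $G'$ also gives $G^\flat$. We have $|G^\flat|=|G|$ and $G^\flat\subset W$. By Claim \ref{swap}, $G^\flat\not\subset W'$, so $j$ dominates $i$ in $W'$. Hence $G^\flat$ is included in the model obtained from $W'$ by exchanging $i$ and $j$. By Lemma \ref{unique}(b), that model is $W$, up to loops if $r$ is odd.

Suppose that $Tj\notin W$ and $Ti\in G$. If $r$ is odd, then $T\neq\emptyset$ by (N). So $Ti\notin W'$ in all cases, and therefore $Tj\in E$.

Now add row and column $i$ to row and column $j$. This replaces $m_{Tj}$ with $m_{Tj}+m_{Ti}$, and $m_{\{i,j\}}$ with $m_{\{i,j\}}+m_{\{i\}}$. Only entries of lighter edges are added, so $G$ and the weights of affine functions are unchanged. The new space is still allowed. Consider an edge $Tj\notin W$. If $Ti\in G$, the leading terms of $m_{Tj}$ and $m_{Ti}$ cancel. If $Ti\notin G$, both functions have weight less than $\omega(Ti)=\omega(Tj)-\delta$. In either case the new defect exceeds $\delta$. The same holds for $\{i,j\}$ if it lies outside $W$, since $\{i,j\}\notin E$ and $\omega_j>\delta$. The other entries are unchanged and their edges are not in $E$. This contradicts the maximality of $\delta$.

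\medskip
\noindent\textbf{Case 2: $\xi=\mathbf 1_{\{j\}}$.}
The set $E$ contains a pair $\{b,j\}$ with $\{b\}\in G$. So $W$ is looped, $b\in B$ and $j\notin B\cup C$. Let $\Lambda:=\{b\in B:\{b\}\in G\}$. Every edge of $E$ is $\{j\}$ or $\{b,j\}$ with $b\in\Lambda$.

We first show that $\{j\}\notin E$. We may assume that $r$ is even. In $G$, replace $\{b\}$ with $\{b,j\}$ for every $b\in\Lambda$. The resulting graph lies in the loopless model $(C,B\cup\{j\})$. By Lemmas \ref{unique}(b) and \ref{exists}, adding the loop $\{j\}$ creates a large matching. This matching contains $\{j\}$, and its other edges lie in $G$ and are not loops of $\Lambda$. If $\{j\}$ belonged to $E$, the corresponding monomial would occur exactly once in \eqref{first}.

Thus Claim \ref{swap} applies and gives $W'=(C',B')$. We show that $C'\subset C$. Every vertex other than $j$ has the same degree in $G$ and in $G'$, and $j$ has degree at most $r-k$ in $G'$, where $k=|C|$. By Lemma \ref{unique}(a), either $C'\subset C$, or $C\subsetneq C'\subset C\cup B\cup\{j\}$. In the second situation, put $a:=|C'\setminus C|$. View the edges of $G$ inside $B$ as pairs in $B\cup\{j\}$, a loop $\{b\}$ being viewed as $\{b,j\}$. At most $\binom{t+1}2-\binom{t+1-a}2$ of these pairs meet $C'$. The other edges yield distinct edges in the core of $W'$. By \eqref{count}, $|G|<\theta_k$, which is false.

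So the edges of $E$ lie inside $B'$. If $W'$ were looped, it would include $\ell(E)$ and hence $G$, contradicting Claim \ref{swap}. Therefore $r$ is even and $W'$ is loopless. Then $G'$ has no loop in $B$, which means that $\{b,j\}\in E$ for all $b\in\Lambda$.

Apply $\Theta_v$, where $v$ is the $j$-th vector of the standard basis. It adds $m_{\{b\}}$ to $m_{\{b,j\}}$ for all $b\neq j$, and changes no other entry. Again $G$ is unchanged. Let $\{b,j\}\notin W$. If $b\in\Lambda$, the leading terms of the two functions cancel. Otherwise both have weight less than $\omega_b$. So $\delta$ increases, a contradiction.

\medskip
Hence $\delta=\infty$: all the entries outside $W$ vanish. This proves the classification in Theorem \ref{binary}.

\subsection{Optimality, and proof of Corollary \ref{binarycor}}

Choose $k<s$ with $\theta_k=\theta$, and a looped model $W=(C,B)$ with $|C|=k$. Take distinct $i,j\in B$ and a vertex $l\notin B\cup C$. Let $W'$ be the looped model $(C\cup\{i\},B\setminus\{i,j\})$. The space $S_0$ of matrices supported on $W\cap W'$ has dimension $\theta_k-1$. With the usual matrix units, set
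$$\calS:=(E_{j,j}+S_0)\cup(E_{i,l}+E_{l,i}+S_0).$$
This is an affine space of dimension $\theta$. Its two halves are supported on $W$ and on $W'$, so $\urk\calS\leq r$. Its linear span contains a matrix of rank $r+1$: use the edge $\{i,l\}$, the loops of $B\setminus\{i\}$, and a matching of $C$ with $k$ further vertices.

Suppose that $\Theta_v(\calS)\subset X$, where $X$ is congruent to some $\calW_{k'}$ or $\calW'_{k'}$. Then $\Theta_v(0)\in X$. This is trivial if $r$ is even. If $r$ is odd, then $v\in\Delta(X)$ because $\calS$ contains an alternating matrix, and so $vv^T\in X$. As $\Theta_v$ is affine, it maps the linear span of $\calS$ into $X$. That span then has upper-rank at most $r$, a contradiction. This completes the proof of Theorem \ref{binary}.

In Corollary \ref{binarycor}, we have $\dim S>\theta$ because $w_1\geq\binom r2+2$. By convexity, the index $k$ given by Theorem \ref{binary} is $0$ or $s$. If $r$ is odd, we are done. If $r$ is even, every $\Theta_v$ preserves $\calW_s=\calW'_s$ and $\calW'_0$. It also preserves $\calW_0$ when $v\in\F_2^r\times\{0\}$. For any other $v$, a congruence that preserves $\calW_0$ takes $v$ to the $(r+1)$-th vector of the standard basis, and $\Theta_v(\calW_0)$ becomes the last space in the statement. \qed

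\end{document}
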